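\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\RR}{\mathrm{RR}}

\title[Flattenings of Read--Rezayi polynomials]{Flattenings of Read--Rezayi polynomials and the rank saturation conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rank saturation conjecture predicts that the particle entanglement spectrum of a model quantum Hall state has one level for each quasihole state. We disprove it, also in its thermodynamic form, for the fermionic Read--Rezayi states at filling $k/(k+2)$. For every $k\geq 12$, when half of the particles are traced out, the number of levels is an exponentially small fraction of the prediction throughout a macroscopic range of angular momenta. We also give an explicit counterexample with $84$ particles, show that for large $k$ the conjecture fails for subsystems containing an arbitrarily small fraction of the particles, and obtain counterexamples among bosonic and fermionic Jack polynomials.
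\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be the space of complex polynomials of degree less than $d$ in one variable. We regard $S^NV$ and $\Lambda^NV$ as the spaces of symmetric and antisymmetric polynomials in $z_1,\dots,z_N$ of degree less than $d$ in each variable. For $\Psi$ in either space and $A+B=N$, the \emph{$A$-th flattening} of $\Psi$ is
\begin{equation}\label{flat}
\Psi_{A,B}:(V^*)^{\otimes B}\to V^{\otimes A},\qquad \phi\mapsto(\mathrm{id}\otimes\phi)(\Psi).
\end{equation}
Its image is spanned by the polynomials $\Psi(z_1,\dots,z_A,y)$ with $y\in\CC^B$. A homogeneous element of $V^{\otimes A}$ of degree $D$ is said to have \emph{angular momentum} $L=D-A(d-1)/2$. The letter $L$ always denotes a number of this form.

In physics, $\Psi$ is a state of $N$ bosons or fermions in the lowest Landau level of a sphere, and the image of \eqref{flat} is the support of the reduced density matrix of $A$ particles. The rank of \eqref{flat} is therefore the number of levels in the \emph{particle entanglement spectrum} of Sterdyniak, Regnault and Bernevig \cite{SRB}. Counting these levels for each value of the momentum is a standard way to identify a topological phase in numerical work. The count is compared with the one expected for a model state, and the basic non-abelian model states are those of Read and Rezayi \cite{RR}.

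\begin{definition}\label{defRR}
Let $k\geq1$, $n\geq 2$, $N=kn$ and $d=(k+2)n-2$. Write $\Delta=\prod_{i<j}(z_i-z_j)$, in any number of variables. The \emph{quasihole space} $\cQ_A\subseteq\Lambda^AV$ consists of the elements $\Delta f$ where $f$ is symmetric and vanishes whenever $k+1$ of its variables are equal. The space $\cQ_N$ is a line, spanned by the \emph{fermionic Read--Rezayi polynomial} $\RR_{k,n}$.
\end{definition}

Explicitly \cite{CGT}, one splits the variables into $k$ groups of size $n$, multiplies the discriminants of the groups, symmetrizes, and multiplies the result by $\Delta$. For $k=1$ this is the Laughlin state at filling $1/3$, and for $k=2$ it is the Moore--Read state.

Fixing some of the variables preserves the vanishing condition, so the image of the $A$-th flattening of $\RR_{k,n}$ lies in $\cQ_A$. Let $R(A)$ be the dimension of this image and let $Q(A)=\dim\cQ_A$. Let $R(A,L)\leq Q(A,L)$ be the dimensions of the parts of angular momentum $L$. The \emph{rank saturation conjecture} asserts, for these and the other model states, that
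\[
R(A,L)=Q(A,L)\qquad\text{for all $A\leq N/2$ and all $L$.}
\]

Equality was found in all the cases computed in \cite{SRB}, which include bosonic and fermionic Jack polynomials. Chandran, Hermanns, Regnault and Bernevig \cite[\S IV C]{CHRB} argued that, accidental degeneracies aside, it should hold throughout the spectrum when $N\to\infty$ with $A/N$ bounded away from zero. Their reason is that no symmetry is left to lower the rank. Majidzadeh Garjani, Estienne and Ardonne \cite{MEA} stated the conjecture for general model states under the name above.

We prove that the conjecture fails in this limit, by a factor exponential in the number of particles.

\begin{theorem}\label{main}
Let $k\geq12$. There is $\ell_0>0$ such that for every $\ell\in(0,\ell_0)$ there is $\kappa>0$ with the following property. If $n\to\infty$, $A/N\to1/2$ and $|L|/d^2\to\ell$, then for all large $n$ the polynomial $\RR_{k,n}$ satisfies $Q(A,L)>0$ and
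\[
R(A,L)\leq e^{-\kappa N}Q(A,L).
\]
\end{theorem}

When $A=N/2$, the map in question is between two spaces of dimension $Q(A,L)$, so the defect is not explained by a dimension count. It comes from the monomials of $\RR_{k,n}$, whose exponents are never more spread out than a uniform distribution. We show that a typical row and a typical column of the flattening together violate this constraint, so that the matrix has a very large block of zeros.

\subsection*{Additional results}
For $n=3$ we give an elementary lower bound for $Q(A)-R(A)$ (Proposition \ref{three}). It shows that more than $10^{13}$ quasihole states are missing for $k=28$, $N=84$, $A=42$. We prove that no range $A\leq\epsilon N$ with $\epsilon$ independent of $k$ can rescue the conjecture (Theorem \ref{small}). We also extend Theorem \ref{main} to a family of Jack polynomials, which gives bosonic counterexamples (Theorem \ref{jack}). Our results do not decide the individual cases $2\leq k\leq11$, or the bosonic Read--Rezayi states.

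\subsection*{Related work}
The inequality $R\leq Q$ was used in \cite{ZHSR} to bound entanglement entropies. For the Laughlin states at filling $1/m$, the conjecture was reduced in \cite{MEA} to the injectivity, for $A\leq B$, of the Foulkes--Howe map $S^A(S^{mB}\CC^2)\to S^{mA}(S^B\CC^2)$. Raicu, Sam, Weyman and Yang \cite{RSWY} recently proved that this map has maximal rank, so the conjecture holds for Laughlin states. The bosonic Read--Rezayi state with $n=2$, viewed as a form in $S^{2k}\CC^3$, is the $k$-th power of a quadric. In that case the conjecture is Reznick's theorem that such powers have catalecticants of maximal rank \cite[Thm.~8.15]{Rez}.

The real space entanglement spectrum has the same level counting as the particle entanglement spectrum \cite{RSS,SCRBB}, so our results apply to it as well. They do not affect the Li--Haldane conjecture \cite{LH}, which concerns values of $L$ at bounded distance from the extreme one.

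\section{Proof that the flattenings have large blocks of zeros}\label{setup}

We work with the Jack states of Bernevig and Haldane \cite{BH}, which include $\RR_{k,n}$. Fix $k\geq1$ and $r\geq2$ with $k+1$ and $r-1$ coprime. We need four facts due to Feigin, Jimbo, Miwa and Mukhin \cite[Lemma 2.3, Thm.~3.1, Prop.~3.2, Thm.~4.2]{FJMM}.
\begin{itemize}
\item[(F1)] Let $\lambda=(\lambda_1\geq\dots\geq\lambda_A\geq0)$ satisfy $\lambda_i-\lambda_{i+k}\geq r$ for $1\leq i\leq A-k$. Then the monic Jack polynomial $J_\lambda(z_1,\dots,z_A)$ is defined at the parameter $\beta=-(r-1)/(k+1)$. It is the monomial symmetric polynomial of $\lambda$ plus terms lower in the dominance order.
\item[(F2)] The span $I_A$ of these $J_\lambda$ is an ideal in the ring of symmetric polynomials. It is stable under $\sum_iz_i^j\partial_i$ for all $j\geq0$.
\item[(F3)] The coefficients of the powers of $z_A$ in an element of $I_A$ lie in $I_{A-1}$.
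\item[(F4)] If $r=2$, then $I_A$ consists of the symmetric polynomials that vanish whenever $k+1$ variables are equal.
\end{itemize}

Let $M=0$ (bosons) or $M=1$ (fermions), and set
\[
s=r+Mk,\qquad \nu=k/s,\qquad N=kn,\qquad d=r(n-1)+M(N-1)+1 .
\]
Then $N/d\to\nu$ as $n\to\infty$. Let $\cQ_A=\Delta^MI_A\cap V^{\otimes A}$. By (F4), this agrees with Definition \ref{defRR} when $r=2$ and $M=1$.

A \emph{configuration} is a finite multiset (if $M=0$) or set (if $M=1$) of elements of $\{0,\dots,d-1\}$. We list its elements in decreasing order and view it as the exponent of a monomial, which gives it an angular momentum. A configuration is \emph{admissible} if any $s$ consecutive integers contain at most $k$ of its elements.

Adding $M(A-1,\dots,1,0)$ turns the condition in (F1) into admissibility. The leading term of $\Delta^MJ_\lambda$ in the dominance order is the shifted partition, because Schur polynomials are unitriangular with respect to monomial symmetric polynomials. Hence $\cQ_A$ has a basis indexed by the admissible configurations $\lambda$ of size $A$. The basis element indexed by $\lambda$ contains $z^\lambda$ with coefficient $1$, and the sorted exponents of all its monomials are dominated by $\lambda$.

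The only admissible configuration of size $N$ is
\[
\omega=\{js+Mi:\ 0\leq j<n,\ 0\leq i<k\},
\]
and it has angular momentum $0$. Let $\Psi\in\cQ_N$ be the corresponding basis element, and define $R$ and $Q$ for $\Psi$ as in the introduction. For a function $U$ on $[0,1]$ and a configuration $\lambda$, put
\[
U(\lambda)=\sum_iU(\lambda_i/d).
\]
All integrals below are over $[0,1]$. For continuous $U$ we have
\begin{equation}\label{root}
U(\omega)/d\to\nu\int U\qquad(n\to\infty).
\end{equation}

Let $C_A$ be the matrix with rows indexed by the admissible $\lambda$ of size $A$ and columns indexed by the admissible $\mu$ of size $B$, whose $(\lambda,\mu)$ entry is the coefficient of $x^\lambda y^\mu$ in $\Psi(x_1,\dots,x_A,y_1,\dots,y_B)$. It is the direct sum of blocks $C_{A,L}$, in which $\lambda$ has angular momentum $L$ and $\mu$ has angular momentum $-L$. For the bosonic Read--Rezayi states, part (ii) of the next proposition appears in \cite[\S IV C]{CHRB}.

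\begin{proposition}\label{matrix}\leavevmode
\begin{enumerate}
\item[(i)] $Q(A,L)$ is the number of rows of $C_{A,L}$, and $Q(A,L)\geq Q(A,L')$ if $|L|\leq|L'|$.
\item[(ii)] $R(A,L)$ is the rank of $C_{A,L}$.
\item[(iii)] If the $(\lambda,\mu)$ entry of $C_A$ is nonzero, then $U(\lambda)+U(\mu)\leq U(\omega)$ for every convex $U$. If moreover $M=1$, then $\lambda$ and $\mu$ are disjoint.
\end{enumerate}
\end{proposition}

\begin{proof}
The first claim in (i) follows from the basis above. The operators $\sum\partial_i$ and $\sum(z_i^2\partial_i-(d-1)z_i)$ generate an action of $\mathfrak{sl}_2$ on $V^{\otimes A}$, whose weight spaces are the spaces of fixed angular momentum. Since $\sum\partial_i\Delta=0$ and $\sum z_i^2\partial_i\Delta=(A-1)(\sum z_i)\Delta$, (F2) shows that $\cQ_A$ is a submodule. The weight multiplicities of a finite dimensional $\mathfrak{sl}_2$-module are symmetric and unimodal, which proves (i).

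By (F3), the coefficients of $\Psi/\Delta^M$ as a polynomial in $y$ lie in $I_A$. The quotient $\Delta(x,y)/\Delta(x)$ is symmetric in $x$, so (F2) gives $\Psi\in\cQ_A\otimes V^{\otimes B}$. The same argument applies to the second factor, so $\Psi\in\cQ_A\otimes\cQ_B$. By unitriangularity, the coefficients of the admissible monomials are coordinates on $\cQ_A$ and on $\cQ_B$. In these coordinates $\Psi$ is the matrix $C_A$, which proves (ii).

If the entry is nonzero, then $\omega$ dominates the union of $\lambda$ and $\mu$, and the two have the same sum. The inequality in (iii) is then Karamata's inequality. Finally, the monomials of an antisymmetric polynomial have distinct exponents.
\end{proof}

\section{Two results on admissible configurations}

To use Proposition \ref{matrix} we must count admissible configurations with a prescribed distribution. We do this with transfer matrices, as is usual for exclusion rules of this kind (see, e.g., \cite{Sch}). For a continuous function $U$ on $[0,1]$ let
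\[
Z_d(U)=\sum_\lambda e^{U(\lambda)},
\]
where $\lambda$ runs over the admissible configurations of all sizes in $\{0,\dots,d-1\}$.

Suppose first that $U$ is a constant $u$. Consider the matrix whose states are the admissible patterns on $s$ consecutive sites. A transition drops the first site and appends a site of multiplicity $j$, with weight $e^{ju}$. Every state leads to and from the empty pattern, which has a loop, so the matrix is primitive. Since $Z_d(u)$ is a row sum of its $d$-th power, the Perron--Frobenius theorem shows that
\[
p(u)=\lim_{d\to\infty}\tfrac1d\log Z_d(u)
\]
exists and is real analytic. The function $p$ is convex. It is bounded for $u\leq0$, and $p(u)=\nu u+O(1)$ for $u\geq0$. Hence $p'$ is a strictly increasing bijection from $\mathbb R$ to $(0,\nu)$. Define
\[
P(U)=\int p(U),\qquad H(U)=P(U)-\int U\,p'(U).
\]
The following lemma is a standard large deviation argument (cf.\ \cite[\S2.3]{DZ}). We include the proof.

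\begin{lemma}\label{count}
Let $U,W$ be continuous functions on $[0,1]$, let $\delta>0$, and let $d\to\infty$. Put $\overline W=\int W\,p'(U)$.
\begin{enumerate}
\item[(i)] $\frac1d\log Z_d(U)\to P(U)$.
\item[(ii)] There is $\kappa>0$ such that, for large $d$, the sum of $e^{U(\lambda)}$ over the admissible $\lambda$ with $|W(\lambda)/d-\overline W|\geq\delta$ is at most $e^{d(P(U)-\kappa)}$.
\item[(iii)] If $A/d\to\int p'(U)$, then at least $e^{d(H(U)-o(1))}$ admissible $\lambda$ of size $A$ satisfy $|W(\lambda)/d-\overline W|<\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Cut $[0,1]$ into a fixed number of intervals, on each of which $U$ is within $\eta$ of a constant. An admissible configuration has at most $kd$ elements, so replacing $U$ by these constants changes $\log Z_d(U)$ by at most $k\eta d$. Restriction to the intervals bounds the new sum above by the product of the sums for the intervals. Leaving the last $s$ sites of each interval empty bounds it below by the product for the shortened intervals. Let $d\to\infty$, and then $\eta\to0$.

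(ii) For $t>0$, the sum over the $\lambda$ with $W(\lambda)\geq d(\overline W+\delta)$ is at most $e^{-td(\overline W+\delta)}Z_d(U+tW)$. We have $P(U+tW)=P(U)+t\overline W+o(t)$, so (i) gives the required bound for small $t$. For the other tail, replace $W$ by $-W$.

(iii) Let $\eta>0$, $\tilde U=U+\eta$ and $\gamma=\int(p'(\tilde U)-p'(U))$. Then $\gamma>0$, and $\gamma\to0$ as $\eta\to0$. Call an admissible $\lambda$ \emph{typical} if $X(\lambda)/d$ is within $\gamma/2$ of $\int Xp'(\tilde U)$ for each of the three functions $X=1,\tilde U,W$. By (i) and (ii), the typical configurations contribute at least half of $Z_d(\tilde U)$ for large $d$. So there are at least $e^{d(H(\tilde U)-\gamma/2-o(1))}$ of them.

For large $d$, a typical configuration has size between $A$ and $A+2\gamma d$. Delete its largest elements until $A$ remain. The result $\lambda'$ is admissible and satisfies $|W(\lambda')/d-\overline W|\leq\gamma/2+3\gamma\max|W|$, which is less than $\delta$ for small $\eta$. Each $\lambda'$ arises at most $\binom{d+\lfloor2\gamma d\rfloor}{d}$ times. The exponential growth rate of this binomial coefficient tends to $0$ with $\gamma$, and $H(\tilde U)\to H(U)$ as $\eta\to0$. This proves (iii).
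\end{proof}

Let $u_0$ be defined by $p'(u_0)=\nu/2$. The hypothesis $k\geq12$ enters only through the next lemma.

\begin{lemma}\label{third}
Let $r=2$ and $M=1$. For $0<q<1$ write $[j]=1-q^j$. If
\begin{equation}\label{uq}
u=\log q+(k+3)\log[k+1]-(k+2)\log[k+2]-\log[1],
\end{equation}
then
\begin{equation}\label{pq}
p(u)=(k+1)\log[k+1]-k\log[k+2]-\log[1].
\end{equation}
Moreover, $p'''(u_0)>0$ for all $k\geq12$.
\end{lemma}

\begin{proof}
Write the indicator word of a subset of $\{0,\dots,d-1\}$, followed by an extra $0$, as $1^{g_1}01^{g_2}0\cdots1^{g_m}0$ with $g_i\geq0$, and put $g_0=0$. The subset is admissible if and only if $g_{i-1}+g_i\leq k$ for all $i$. Let $T(z)$ be the matrix indexed by $0\leq i,j\leq k$ with entry $z^j$ if $i+j\leq k$ and $0$ otherwise. Then
\[
\sum_{d\geq0}Z_d(u)x^{d+1}=\sum_{m\geq1}x^m\sum_j\bigl(T(xe^u)^m\bigr)_{0j}.
\]
For $z>0$ the matrix $T(z)$ is primitive, and its Perron root $\Lambda(z)$ increases with $z$. So the radius of convergence $e^{-p(u)}$ is the solution $x$ of $x\Lambda(xe^u)=1$. In other words, if $e^u=z\Lambda(z)$, then $p(u)=\log\Lambda(z)$.

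Put $\theta=[k+1]/[k+2]$ and $z=q\theta^2$. The identity $[k+1][l+1]-[k+2][l]=q^l[1][k+1-l]$ gives, by induction on $l\leq k$,
\[
\sum_{j=0}^l(q\theta)^j[k+1-j]=\theta^l\,\frac{[k+1][l+1]}{[1]}.
\]
Taking $l=k-i$, this says that the positive vector with entries $\theta^{-i}[k+1-i]$ is an eigenvector of $T(z)$ with eigenvalue $\theta^k[k+1]/[1]$. This eigenvalue is therefore $\Lambda(z)$, and \eqref{pq} follows.

Now let $k\geq12$. A dot denotes the operator $q\frac{d}{dq}$. The function $a_j=jq^j/[j]$ satisfies
\[
\dot a_j=\frac{j^2q^j}{[j]^2},\qquad \ddot a_j=\frac{j^3q^j(1+q^j)}{[j]^3}.
\]
Put $a=a_{k+1}$, $b=a_{k+2}$ and $c=a_1$, so that $\dot c=c(1+c)$. Let $h=\nu/2=k/(2k+4)$ and $\pi=p-hu$. From \eqref{uq} and \eqref{pq},
\begin{align*}
\dot u&=1+c-G, & G&=(k+3)a-(k+2)b,\\
\dot\pi&=(1-h)c-h-E=\frac{q-h}{1-q}-E, & E&=\alpha a-\frac k2b,
\end{align*}
where $\alpha=\frac{k+1}2+\frac1{k+2}\leq\frac{k+2}2$.

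We restrict $q$ to the interval $h\leq q\leq h+\frac1{50(k+2)}$. On it we have
\[
q\geq\frac37,\qquad 1-2q\geq\frac{1.96}{k+2},\qquad (2q)^{k+1}\leq e^{-1.96\cdot13/14}<\frac16 .
\]
In particular $c<1$ and $(1+q^{k+1})/[k+1]^3<1.001$. Set $X=\alpha(k+1)^3q^{k+1}$. Then
\begin{equation}\label{X}
(k+2)X\leq\frac{(k+2)^2(k+1)^3}{12\cdot2^{k+1}}<4.39,
\end{equation}
because the middle expression decreases for $k\geq12$ and equals $430612/98304$ at $k=12$.

The ratios $b/a$ and $\dot b/\dot a$ are at most $(14/13)^2q<0.6$. Hence $E$, $\dot E$ and $G$ are positive, and
\[
\dot G\geq0.4(k+3)\dot a\geq0.4(k+1)(k+3)a\geq G\geq cG .
\]
By \eqref{X}, $E<\alpha a\leq1.001X/169<0.027/(k+2)$. Also $G<3\alpha a<1$, so $\dot u>0$.

At the left endpoint of the interval, $\dot\pi=-E<0$. At the right endpoint, $(q-h)/(1-q)\geq0.035/(k+2)$, so $\dot\pi>0$. Thus $\dot\pi$ vanishes at some point of the interval, and there $u=u_0$. At this point the chain rule gives
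\[
\ddot\pi=p''(u_0)\dot u^2\geq0,\qquad p'''(u_0)\dot u^3=\dddot\pi-3\ddot\pi\,\ddot u/\dot u .
\]
Since $\ddot u=c(1+c)-\dot G\leq c\dot u$, we obtain
\begin{equation}\label{last}
p'''(u_0)\dot u^3\geq\dddot\pi-3c\ddot\pi=(1-h)c(1-c^2)-\ddot E+3c\dot E .
\end{equation}
The first term on the right satisfies
\[
(1-h)c(1-c^2)\geq(1-q)\,\frac{q}{(1-q)^3}\,(1-2q)\geq(1-q)\,\frac{147}{64}\cdot\frac{1.96}{k+2}>\frac{4.5\,(1-q)}{k+2}.
\]
For the second, $k(k+2)^2\geq(k+1)^3$ gives $\frac k2\ddot b\geq qX$. So by \eqref{X},
\[
\ddot E\leq(1.001-q)X\leq1.002(1-q)X<\frac{4.4\,(1-q)}{k+2}.
\]
As $\dot E>0$, the right side of \eqref{last} is positive.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first prove a criterion that is valid for all the states of \S\ref{setup}. For $t\geq0$ let
\[
U_t(x)=u(t)+t\bigl(x-\tfrac12\bigr),\qquad g_t=p'(U_t)-\tfrac\nu2,\qquad \ell(t)=\int\bigl(x-\tfrac12\bigr)g_t ,
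\]
where $u(t)$ is the unique number for which $\int g_t=0$. The functions $u(t)$ and $\ell(t)$ are continuous, and $\ell(0)=0$. The function $U_t$ must take the value $u_0$, so its values lie in $[u_0-t,u_0+t]$. For $t\neq t'$,
\[
(t-t')\bigl(\ell(t)-\ell(t')\bigr)=\int(U_t-U_{t'})\bigl(p'(U_t)-p'(U_{t'})\bigr)>0,
\]
so $\ell$ is strictly increasing. Let $w(x)=(x-\frac12)^2$.

\begin{proposition}\label{criterion}
Let $t>0$ and suppose that
\begin{equation}\label{star}
\int w\,g_t>0 .
\end{equation}
Then there is $\kappa>0$ with the following property. If $n\to\infty$, $A/N\to1/2$ and $|L|/d^2\to\ell(t)$, then $Q(A,L)>0$ and $R(A,L)\leq e^{-\kappa N}Q(A,L)$ for all large $n$.
\end{proposition}

\begin{proof}
Both $A/d$ and $B/d$ tend to $\nu/2$. If $\lambda$ has size $A$ and angular momentum $L'$, then
\begin{equation}\label{mom}
\sum_i\Bigl(\frac{\lambda_i}d-\frac12\Bigr)=\frac{L'}d-\frac A{2d}.
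\end{equation}

\textbf{Step 1}: the number of rows. Let $t'>t$. Apply Lemma \ref{count}(iii) with $U=U_{t'}$, $W=x-\frac12$ and $\delta=(\ell(t')-\ell(t))/2$. By \eqref{mom}, at least $e^{d(H(U_{t'})-o(1))}$ admissible configurations of size $A$ have angular momentum at least $|L|$. The angular momentum takes $O(d^2)$ values, so Proposition \ref{matrix}(i) gives the same lower bound for $Q(A,L)$. Letting $t'\to t$,
\begin{equation}\label{lower}
Q(A,L)\geq e^{d(H(U_t)-o(1))}.
\end{equation}

\textbf{Step 2}: the rank. Since $\int w=1/12$, \eqref{star} says that $\int w\,p'(U_t)=\nu/24+2\delta$ for some $\delta>0$. Call a configuration $\lambda$ \emph{light} if $w(\lambda)\leq(\nu/24+\delta)d$. By \eqref{root}, $w(\omega)=(\nu/12+o(1))d$. The function $w$ is convex, so by Proposition \ref{matrix}(iii), for large $n$ every nonzero entry of $C_{A,L}$ lies in a light row or a light column. By Proposition \ref{matrix}(ii), $R(A,L)$ is at most the number of light rows plus the number of light columns.

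Suppose $L>0$; for $L<0$, exchange rows and columns in what follows. By \eqref{mom}, all rows $\lambda$ of $C_{A,L}$ have the same value
\[
U_t(\lambda)=d\Bigl(\frac\nu2u(t)+t\ell(t)+o(1)\Bigr)=d\Bigl(\int U_t\,p'(U_t)+o(1)\Bigr).
\]
Lemma \ref{count}(ii) with $U=U_t$ and $W=w$ now shows that there are at most $e^{d(H(U_t)-\kappa'+o(1))}$ light rows, for some $\kappa'>0$ that does not depend on the sequences $A$ and $L$. The columns have angular momentum $-L$. For them we use the function $x\mapsto U_t(1-x)$, which has the same values of $P$, $H$ and $\int w\,p'(\cdot)$ as $U_t$. This gives the same bound, after decreasing $\kappa'$ if necessary. Comparing with \eqref{lower} and using $N/d\to\nu$ finishes the proof.
\end{proof}

\begin{remark}\label{convex}
If $g$ is continuous and strictly convex on $[0,1]$ and $\int g=0$, then $\int wg>0$. Indeed, $\bar g(x)=g(x)+g(1-x)$ is a strictly increasing function of $w(x)$ and has mean zero. If $x_0$ is a zero of $\bar g$, then $2\int wg=\int(w-w(x_0))\bar g>0$.
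\end{remark}

We can now prove Theorem \ref{main}. Let $r=2$, $M=1$ and $k\geq12$. By Lemma \ref{third}, $p'$ is strictly convex on $[u_0-t_0,u_0+t_0]$ for some $t_0>0$. For $0<t<t_0$ the function $g_t$ is then strictly convex, so \eqref{star} holds by Remark \ref{convex}. Proposition \ref{criterion} gives the theorem with $\ell_0=\ell(t_0)$. \qed

\section{Three clusters and small subsystems}

In this section $\Psi=\RR_{k,n}$. For $n=3$ a block of zeros can be written down by hand.

\begin{proposition}\label{three}
Let $n=3$ and $A=k+b$ with $1\leq b\leq k/2$. Then
\[
Q(A)-R(A)\geq(k+1)\binom{2k+2}{b}-\binom{2k+2}{b-1}-\binom{2k+3}{b+3}.
\]
The right side is positive if $b\geq2(k+1)^{2/3}$. It exceeds $10^{13}$ for $k=28$, $b=14$.
\end{proposition}

\begin{proof}
Here $d=3k+4$. Consider the configurations
\[
\lambda=\bigl(\{0,\dots,k\}\setminus\{j\}\bigr)\cup Y,\qquad 0\leq j\leq k,\quad Y\subseteq\{k+2,\dots,3k+3\},\quad |Y|=b.
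\]
The indicator word of $\lambda$ begins with $1^j01^{k-j}0$, and $b\leq k$. So $\lambda$ is admissible unless $Y$ contains $k+2,\dots,k+2+j$. The number of inadmissible pairs $(j,Y)$ is $\sum_{j<b}\binom{2k+1-j}{b-1-j}=\binom{2k+2}{b-1}$. The other pairs give distinct rows of $C_A$.

Suppose that such a row has a nonzero entry in column $\mu$. The convex function $U(x)=\max(0,k+1-dx)$ satisfies $U(\{0,\dots,k\})=U(\omega)+1$. By Proposition \ref{matrix}(iii), $\mu$ is disjoint from $\lambda$ and does not contain $j$. So $\mu$ is a subset of $\{k+1,\dots,3k+3\}$ of size $2k-b$, and there are $\binom{2k+3}{b+3}$ such subsets. This bounds the rank of the chosen rows and proves the inequality.

Dividing the right side by $\binom{2k+2}b$ gives
\[
k+1-\frac b{2k+3-b}-\frac{(2k+3)(2k+2-b)(2k+1-b)}{(b+1)(b+2)(b+3)}.
\]
The first fraction is less than $1$. The second is at most $8k(k+1)^2/b^3$, which is at most $k$ if $b\geq2(k+1)^{2/3}$. For $k=28$ and $b=14$ the expression is $29-\frac{14}{45}-\frac{111628}{4080}>1$, and $\binom{58}{14}>10^{13}$.
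\end{proof}

One might hope to repair the conjecture by requiring $A\leq\epsilon N$. The next result shows that $\epsilon$ would have to tend to zero as $k$ grows.

\begin{theorem}\label{small}
For every $\epsilon\in(0,\frac12)$ there is $k_0$ with the following property. If $k\geq k_0$ and $n$ is large enough in terms of $k$ and $\epsilon$, then $R(A)<Q(A)$ for all $A$ with $\epsilon N\leq A\leq N/2$.
\end{theorem}

\begin{proof}
Let $f(u)=\log(1+e^u)$, so that $f(\log\frac q{1-q})=-\log(1-q)$. By \eqref{uq} and \eqref{pq}, $p-f$ tends to zero exponentially fast as $k\to\infty$, uniformly on compact sets. By convexity, $p'\to f'$ as well. Also $\nu=k/(k+2)\to1$.

Choose $C>0$ with $f'(-C)<\epsilon/4$. Let $F(x)=D\max(0,x-1+\epsilon/2)$, with $D$ chosen so that $\int F=C+1$. For all large $k$,
\[
p'(-C)<\frac{\epsilon\nu}2,\qquad p'(1)>\frac\nu2,\qquad f-p\leq\frac1{k+2}\ \text{ on }[-C,1+D].
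\]
Fix such a $k$, and suppose that $R(A)=Q(A)$ along a sequence with $n\to\infty$ and $\epsilon N\leq A\leq N/2$. We may assume $A/N\to\tau\in[\epsilon,\frac12]$. We have $\int p'(F-C)<\epsilon\nu$ and $\int p'(F+1)>\nu/2$. So there is a constant in $[-C,1]$ whose sum $U$ with $F$ satisfies $\int p'(U)=\tau\nu$. The function $U$ is convex and $\int U\geq1$.

Put $\overline U=\int U\,p'(U)$ and $\delta=1/(2k+4)$. By Lemma \ref{count}(iii), at least $e^{d(H(U)-o(1))}$ rows $\lambda$ of $C_A$ satisfy $U(\lambda)\geq(\overline U-\delta)d$. By Proposition \ref{matrix}(iii), their nonzero entries lie in columns $\mu$ with $U(\mu)\leq U(\omega)-(\overline U-\delta)d$. The number of subsets $\mu$ of $\{0,\dots,d-1\}$ with this property is at most
\[
e^{U(\omega)-(\overline U-\delta)d}\prod_{j=0}^{d-1}\bigl(1+e^{-U(j/d)}\bigr).
\]
By \eqref{root} and the identity $f(-u)=f(u)-u$, the logarithm of this number, divided by $d$, tends to
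\[
\int f(U)-\overline U+\delta-\frac2{k+2}\int U\ \leq\ H(U)+\frac1{k+2}+\delta-\frac2{k+2}\ =\ H(U)-\delta .
\]
So for large $n$ these rows outnumber the columns that support them. They are linearly dependent, which contradicts $R(A)=Q(A)$.
\end{proof}

\section{Jack polynomials}

We return to the general setting of \S\ref{setup}. When $k$ and $r$ are both large, the exclusion rule is rarely felt at density $\nu/2$, and $p$ is close to its value for free particles. This is enough to verify \eqref{star} for either statistics. For example, one may take $r=k+1$ and $M=0$ in the next theorem.

\begin{theorem}\label{jack}
For every $K\geq1$ there is $k_0$ with the following property. Let $k\geq k_0$ and $k/K\leq r\leq Kk$, with $k+1$ and $r-1$ coprime, and let $M\in\{0,1\}$. Then the conclusion of Theorem \ref{main} holds for the Jack state $\Psi$, for all $\ell$ in some nonempty open subinterval of $(0,\infty)$.
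\end{theorem}

\begin{proof}
Condition \eqref{star} is open in $t$, and $\ell(t)$ is continuous and strictly increasing. By Proposition \ref{criterion}, it suffices to prove \eqref{star} for one $t>0$. Suppose that it fails for all $t>0$ along a sequence of parameters with $k\to\infty$. We may assume that $M$ is constant and that $\nu\to\nu_*\in(0,\infty)$. If $M=1$, then $\nu_*<1$.

For $u<0$, let $f(u)=-\log(1-e^u)$ if $M=0$ and $f(u)=\log(1+e^u)$ if $M=1$. In both cases $f'$ is strictly increasing and strictly convex. The open interval $\Omega=\{u<0:f'(u)<\nu_*\}$ contains a point $u_*$ with $f'(u_*)=\nu_*/2$.

We claim that $p\to f$ on $\Omega$. Dropping the admissibility condition gives $p\leq f$. For the other direction, fix $u\in\Omega$ and $\nu'$ with $f'(u)<\nu'<\nu_*$. Give each configuration of size $j$ on a block of $m$ sites the weight $e^{ju}$. The total weight is $e^{mf(u)}$, and after normalization the multiplicities of the sites are independent and identically distributed with mean $f'(u)$. So for large $m$, at least half of the weight lies on configurations of size at most $\nu'm$. A concatenation of such blocks has at most $\nu'(s+2m)$ elements in any $s$ consecutive integers, so it is admissible far enough along the sequence. Hence $\liminf p(u)\geq f(u)-(\log2)/m$, and letting $m\to\infty$ proves the claim.

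By convexity, $p'\to f'$ uniformly on compact subsets of $\Omega$, so $u_0\to u_*$. Fix $t>0$ with $[u_*-2t,u_*+2t]\subset\Omega$. Eventually $U_t$ takes its values in this interval, and after passing to a subsequence $u(t)$ converges. Then $g_t$ converges uniformly to a strictly convex function of mean zero. By Remark \ref{convex}, \eqref{star} holds eventually, a contradiction.
\end{proof}

\begin{remark}
The bound $k\geq12$ was chosen to keep the estimates in Lemma \ref{third} short. Numerical evaluation of \eqref{uq} and \eqref{pq} suggests that $p'''(u_0)$ changes sign between $k=8$ and $k=9$, and that it is negative for $k=2,3$. We have not proved these statements and do not use them. They would explain why the obstruction does not appear for the states that are usually studied numerically.
\end{remark}

\begin{question}
Does rank saturation hold for the Moore--Read polynomials $\RR_{2,n}$, and for the bosonic Read--Rezayi states ($r=2$, $M=0$)?
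\end{question}

\end{document}
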